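\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bis}{\operatorname{Bis}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}

\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stability in pinched K\"ahler manifolds]{Stable minimal submanifolds and varifolds in holomorphically pinched K\"ahler manifolds}
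\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Simons proved that stable currents in $\CP^n$, with the Fubini--Study metric, are complex. We show that no pinching constant for the holomorphic sectional curvature is enough to extend their theorem to other K\"ahler metrics. For every $\delta<(n-1)/(n+2)$ there is a $\delta$-pinched metric in which $\RP^n$ is strictly stable. This order is optimal: pinching $1-c/n$, with $c$ universal, rules out all stable Lagrangian submanifolds. In each fixed dimension, sufficient pinching forces stable symplectic submanifolds to be complex, but a generic K\"ahler metric on $\CP^n$ carries a strictly stable varifold that is not complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a compact connected K\"ahler manifold of complex dimension $n\geq 2$, with K\"ahler form $\omega$. Its closed complex submanifolds minimize volume in their homology classes, and so they are \emph{stable}: they are minimal, and their second variation of volume is non-negative. Lawson and Simons \cite{LS73} proved the converse for the Fubini--Study metric on $\CP^n$, by averaging the second variation over holomorphic vector fields. Their argument applies to currents and varifolds as well.

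In the same paper they showed that nothing is stable in the round sphere, and conjectured that this persists for simply connected, strictly $1/4$-pinched manifolds. We study the K\"ahler counterpart of that conjecture. Call $M$ \emph{holomorphically $\delta$-pinched} if its holomorphic sectional curvature $H$ satisfies $\delta K_0\leq H\leq K_0$ for some constant $K_0>0$.

\begin{question}
Is there $\delta<1$ such that, in every compact holomorphically $\delta$-pinched K\"ahler manifold, all stable varifolds, or at least all closed stable minimal submanifolds, are complex?
\end{question}

The known results closest to this question are the following. In the real case, Howard \cite{How85} proved that sufficiently pinched simply connected manifolds contain no stable varifolds, with a constant depending on the dimension; see \cite{FT23} for conformal spheres and \cite{HW26} for Yang--Mills connections. Siu and Yau \cite{SY80} showed that stable minimal two-spheres are complex whenever the bisectional curvature is positive. Ohnita \cite{Ohn86} treated the remaining symmetric spaces of rank one. Positive Ricci curvature is not sufficient: Takeuchi \cite{Tak84} found stable Lagrangian submanifolds in Hermitian symmetric spaces of higher rank, and Arezzo and La Nave \cite{AL05} found non-holomorphic stable spheres in K\"ahler--Einstein Fano manifolds. We are not aware of an earlier treatment of the Question itself.

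We answer both of its forms in the negative. We start with the part of the Lawson--Simons theorem that does survive. A plane is \emph{isotropic} if $\omega$ vanishes on it, and a varifold is isotropic, or complex, if almost all of its planes are.

\begin{maintheorem}
\label{MT:robust}
There are a universal constant $c>0$ and constants $\delta_n<1$ with the following property. Let $M$ be a compact holomorphically $\delta$-pinched K\"ahler manifold of complex dimension $n\geq 2$.
\begin{enumerate}[a)]
\item If $1-\delta<c/n$, then $M$ has no stable isotropic varifold. In particular, it has no closed stable Lagrangian submanifold.
\item If $k$ is odd and $1-\delta<c/(kn)$, then $M$ has no stable $k$-varifold.
\item If $\delta>\delta_n$, then every closed, oriented, stable minimal submanifold of dimension $2p$ on which $\omega^p\geq 0$ is complex.
\end{enumerate}
\end{maintheorem}

Part (c) includes all symplectic submanifolds. The main step in the proof is a dimension-free estimate for the Christoffel symbols of the K\"ahler cone over $M$ (Proposition \ref{P:flat}). The idea of comparing a connection of small curvature with a flat one goes back to Ruh \cite{Ruh71} and Min-Oo--Ruh \cite{MR79}, and Okayasu \cite{Oka85} applied it to the stability of harmonic maps. Here the flat connection comes from the complex structure, and the estimate is obtained on projective lines.

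The constants in Theorem \ref{MT:robust} have to tend to $1$ with the dimension:

\begin{maintheorem}
\label{MT:lagrangian}
Let $n\geq 2$ and $0<\delta<\frac{n-1}{n+2}$. Then $\CP^n$ admits a holomorphically $\delta$-pinched K\"ahler metric for which $\RP^n$ is totally geodesic, Lagrangian, and strictly stable.
\end{maintheorem}

This answers the Question for smooth submanifolds. It also determines the correct order of pinching. Let $\delta^*_n$ be the supremum of those $\delta$ for which some compact holomorphically $\delta$-pinched K\"ahler $n$-fold contains a closed stable Lagrangian submanifold. Then Theorems \ref{MT:robust}(a) and \ref{MT:lagrangian} give
\[ \frac{c}{n}\leq 1-\delta_n^*\leq \frac{3}{n+2}. \]
For $n\geq 8$ the examples can be taken with positive sectional curvature. For $n\geq 7$ the constant $\frac{n-1}{n+2}$ is sharp among totally geodesic round real projective spaces (Proposition \ref{P:sharp}).

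For varifolds, the answer is negative even in a fixed dimension, so that Howard's theorem has no K\"ahler analogue:

\begin{maintheorem}
\label{MT:varifold}
Let $n\geq 2$. The K\"ahler metrics on $\CP^n$ that carry a strictly stable, non-complex $2$-varifold include a $C^\infty$-open and dense set. In particular, there are such metrics arbitrarily close to the Fubini--Study metric.
\end{maintheorem}

The varifolds in Theorem \ref{MT:varifold} are not rectifiable. We do not decide whether, in a fixed dimension, the hypotheses of orientability and $\omega^p\geq0$ can be removed from Theorem \ref{MT:robust}(c). Theorem \ref{MT:varifold} shows that an argument valid for all stable varifolds cannot remove them.

Section \ref{S:variation} recalls the averaging method of Lawson and Simons, in a form suited to perturbation. Theorem \ref{MT:robust} is proved in Section \ref{S:robust}. Section \ref{S:lagrangian} contains the construction for Theorem \ref{MT:lagrangian}, followed by remarks on its sharpness. Theorem \ref{MT:varifold} is proved in Section \ref{S:varifold}, which is independent of Sections \ref{S:robust} and \ref{S:lagrangian}.

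\section{Second variation}
\label{S:variation}

Our conventions are as follows. The K\"ahler form is $\omega(X,Y)=g(JX,Y)$, and $\langle\cdot,\cdot\rangle=g-i\omega$ is the Hermitian product. The sectional curvature of an orthonormal pair is $R(X,Y,Y,X)$, and
\[ \Bis(X,Y)=R(X,Y,Y,X)+R(JX,Y,Y,JX) \]
is the bisectional curvature. The Fubini--Study metric is normalized by $H=4$. Its curvature tensor $R_0$ has $\Bis_0(X,Y)=2|X|^2|Y|^2+2|\langle X,Y\rangle|^2$.

Let $T\subset T_xM$ be a real $k$-plane, $1\leq k\leq 2n-1$, with orthonormal basis $e_1,\ldots,e_k$. Let $V$ be a vector field with flow $\phi_t$, and let $\Jac(t)$ be the Jacobian of $d\phi_t$ on $T$. Then $\Jac'(0)=\dv_TV$, and (see \cite{LS73})
\begin{align}
\Jac''(0)&=q_T(V)+\dv_T(\nabla_VV) \label{E:second}\\
&=\tfrac12\tr_T(\LL_V\LL_Vg)+\tfrac14(\tr_T\LL_Vg)^2-\tfrac12\big|(\LL_Vg)|_T\big|^2, \label{E:secondLie}
\end{align}
where
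\begin{align*}
q_T(V)&=\sum_i|\nabla_{e_i}V|^2+(\dv_TV)^2-\sum_iR(V,e_i,e_i,V)\\
&\qquad-\tfrac12\sum_{i,j}\big(g(\nabla_{e_i}V,e_j)+g(\nabla_{e_j}V,e_i)\big)^2 .
\end{align*}

\begin{definition}
A \emph{$k$-varifold} is a non-zero finite Borel measure $\mu$ on the bundle of $k$-planes of $M$. It is \emph{stationary} if $\int\dv_TV\,d\mu=0$ for all $V$. In that case its second variation is
\[ Q_\mu(V)=\int q_T(V)\,d\mu(T). \]
A stationary $\mu$ is \emph{stable} if $Q_\mu\geq0$, and \emph{strictly stable} if $Q_\mu(V)>0$ for all $V\neq0$.
\end{definition}

A closed immersed minimal submanifold defines a stationary varifold, and $Q_\mu(V)$ is its usual index form evaluated on the normal part of $V$. Thus stable submanifolds give stable varifolds. For a submanifold, strict stability means that the index form is positive definite on normal fields.

The failure of $T$ to be complex is measured by
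\[ D(T)=k-\sum_{i,j}\omega(e_i,e_j)^2=\tfrac12\big|[J,P_T]\big|^2, \]
where $P_T$ is the orthogonal projection onto $T$. So $D=0$ exactly on complex planes, and $D=k$ on isotropic ones. If $k$ is odd, then $\omega|_T$ has a kernel, and $D\geq1$.

A real vector field $V$ is \emph{holomorphic} if $A=\nabla V$ commutes with $J$.

\begin{lemma}
\label{L:holomorphic}
Let $V$ be holomorphic, and put $a_{ij}=\langle Ae_i,e_j\rangle$. Then $\nabla_VV+\nabla_{JV}JV=0$, and
\begin{align*}
q_T(V)+q_T(JV)&=2\sum_i|Ae_i|^2-\sum_i\Bis(V,e_i)+\Big|\sum_ia_{ii}\Big|^2-\tfrac12\sum_{i,j}|a_{ij}+a_{ji}|^2,\\
(\LL_V^2+\LL_{JV}^2)g\,(X,X)&=4|AX|^2-2\Bis(V,X).
\end{align*}
\end{lemma}
\begin{proof}
We have $\nabla JV=JA$, so $\nabla_{JV}JV=JAJV=-AV$. In $q_T(V)$ the real parts of the $a_{ij}$ appear, and in $q_T(JV)$ their imaginary parts appear up to a common sign. Adding gives the first formula. For the second, add the identity
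\[ \LL_V^2g\,(X,X)=2|\nabla_XV|^2+2g(\nabla_X\nabla_VV,X)-2R(V,X,X,V) \]
to the same identity for $JV$.
\end{proof}

The computation of Lawson and Simons can be stated in terms of linear algebra. Let $z$ be a unit vector in a Hermitian space $E$ of dimension $n+1$. Write $s^\perp$ for the projection of $s\in E$ to $z^\perp$, and let $T\subset z^\perp$ be a real $k$-plane. For $B\in\End(E)$ put
\begin{equation}
\label{E:model}
v_B=(Bz)^\perp,\qquad A^0_BX=(BX)^\perp-\langle Bz,z\rangle X\quad (X\in z^\perp).
\end{equation}
With $a_{ij}=\langle A_B^0e_i,e_j\rangle$, define four linear maps from $\End(E)$ to Hermitian spaces:
\begin{gather*}
\Lambda_0(B)=\big(\sqrt{2k}\,v_B,\ (\sqrt2\,\langle v_B,e_i\rangle)_i\big),\qquad \Lambda_1(B)=(A_B^0e_i)_i,\\
\Lambda_2(B)=\sum_ia_{ii},\qquad \Lambda_3(B)=(a_{ij}+a_{ji})_{i,j}.
\end{gather*}
Note that $|\Lambda_0(B)|^2=\sum_i\Bis_0(v_B,e_i)$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

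\begin{lemma}[Lawson--Simons]
\label{L:model}
Each $\|\Lambda_j\|^2$ is at most $16kn$, and
\[ 2\|\Lambda_1\|^2-\|\Lambda_0\|^2+\|\Lambda_2\|^2-\tfrac12\|\Lambda_3\|^2=-2D(T). \]
\end{lemma}
\begin{proof}
Let $\gamma_{ij}=\langle e_i,e_j\rangle$ and $w=\sum\omega(e_i,e_j)^2\leq k$. Then $\sum|\gamma_{ij}|^2=k+w$ and $\sum\operatorname{Re}\gamma_{ij}^2=k-w$. The functionals $B\mapsto\langle Be_i,e_j\rangle$ are orthogonal to the unit functional $B\mapsto\langle Bz,z\rangle$. Hence
\begin{gather*}
\|\Lambda_0\|^2=2k(n+1),\qquad \|\Lambda_1\|^2=k(n+1),\qquad \|\Lambda_2\|^2=k^2+\sum_{i,j}|\gamma_{ij}|^2=k^2+k+w,\\
\|\Lambda_3\|^2=\sum_{i,j}\big(2+2\operatorname{Re}\gamma_{ij}^2+|\gamma_{ij}+\gamma_{ji}|^2\big)=2k^2+6k-2w.
\end{gather*}
The stated combination equals $2w-2k$, and the bounds follow from $k\leq 2n$.
\end{proof}

\section{Robust rigidity}
\label{S:robust}

In this section we prove Theorem \ref{MT:robust}. Throughout, $M$ is holomorphically $\delta$-pinched, and $\epsilon=1-\delta$ is smaller than a universal constant. The letter $C$ and the symbol $O(\cdot)$ denote universal bounds, independent of $n$ and $k$.

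\subsection{The K\"ahler cone}

A K\"ahler curvature tensor is determined by its holomorphic sectional curvatures, and any four vectors lie in a complex subspace of dimension at most four. So if these curvatures are bounded in absolute value by $t$, then all components on unit vectors are bounded by $Ct$.

Apply this to $R-R_0$, with $K_0=4$. It follows that $M$ has positive bisectional curvature. By the theorem of Mori \cite{Mor79} and Siu--Yau \cite{SY80}, $M$ is then biholomorphic to $\CP^n$, and we identify the two.

Now rescale $g$ so that $\omega$ is cohomologous to the Fubini--Study form. The scalar curvature is $n(n+1)$ times the pointwise average of $H$, and its mean over $M$ depends only on the K\"ahler class. Thus the average of $H$ is $4$, and $|H-4|\leq C\epsilon$. Therefore
\begin{equation}
\label{E:pinch}
|(R-R_0)(X_1,X_2,X_3,X_4)|\leq C\epsilon\quad\text{for unit vectors }X_i.
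\end{equation}
In particular the sectional curvature is at least $1/2$, so the diameter is at most $\sqrt2\,\pi$.

In holomorphic coordinates we write $|X|^2=g_{a\bar b}X^a\bar X^b$ and
\begin{equation}
\label{E:curv}
R_{a\bar bc\bar d}=-\partial_a\partial_{\bar b}g_{c\bar d}+g^{p\bar q}\,\partial_ag_{c\bar q}\,\partial_{\bar b}g_{p\bar d},
\end{equation}
so that $H(X)=2R_{a\bar bc\bar d}X^a\bar X^bX^c\bar X^d$ for unit $X$.

Let $\pi:\C^{n+1}\setminus\{0\}\to M$ be the projection. By the $\partial\bar\partial$-lemma there is a smooth positive function $F$ with $F(\lambda z)=|\lambda|^2F(z)$ and $(\pi^*g)_{a\bar b}=\partial_a\partial_{\bar b}\log F$. Put
\[ h_{a\bar b}=\partial_a\partial_{\bar b}F. \]
By homogeneity, $h$ depends only on $x=[z]\in M$. Moreover $h(z,z)=F(z)$, and $(\pi^*g)(X,X)=|X^\perp|_h^2/|z|_h^2$, where $\perp$ is the $h$-orthogonal projection to $z^\perp$. So $h$ is a K\"ahler metric on $\C^{n+1}\setminus\{0\}$, and also a Hermitian metric on the trivial bundle $M\times\C^{n+1}$.

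When $F(z)=1$ we identify $T_xM$ isometrically with $z^\perp$. Let $\Gamma(u,s)=h^{-1}(\partial_uh)s$ be the Christoffel symbols of $h$ in linear coordinates. They are symmetric, homogeneous of degree $-1$ in $z$, and satisfy $\Gamma(z,\cdot)=0$.

\begin{lemma}
\label{L:cone}
Let $F(z)=1$.
\begin{enumerate}[a)]
\item The curvature of $h$ at $z$ equals $R-R_0$ on $z^\perp$, and vanishes if one of its arguments is in $\C z$.
\item For $B\in\End(\C^{n+1})$, let $V_B$ be the holomorphic field on $M$ induced by $z\mapsto Bz$. In the notation of \eqref{E:model}, applied to $E=(\C^{n+1},h_x)$,
\[ V_B(x)=v_B,\qquad \nabla_XV_B=A_B^0X+\Gamma(X,Bz)^\perp. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose normal coordinates $w$ centered at $x$, and a local holomorphic section $\varsigma$ of $\pi$ through $z$, with
\[ \log F(\varsigma(w))=|w|^2+\psi(w)+O(|w|^5), \]
where $\psi$ has bidegree $(2,2)$. Give the point $t\varsigma(w)$ the coordinates $(t,\zeta)=(t,tw)$. Then
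\[ F=|t|^2+|\zeta|^2+|t|^{-2}\big(\psi(\zeta)+\tfrac12|\zeta|^4\big)+O(|\zeta|^5). \]
The claim follows from \eqref{E:curv}, since $\psi=-\frac12|w|^4$ for the Fubini--Study metric.

(b) Write $Bz=\tilde V+fz$, with $\tilde V\perp z$ and $f=\langle Bz,z\rangle/F$. The map $\pi:\{F=1\}\to M$ is a Riemannian submersion, and $\tilde V$ is the horizontal lift of $V_B$. So $(\nabla^h_X\tilde V)^\perp=\nabla_XV_B$. Now use $\nabla^h_X(Bz)=BX+\Gamma(X,Bz)$ and $\nabla_X^hz=X$.
\end{proof}

\subsection{A dimension-free estimate}

\begin{proposition}
\label{P:flat}
If $F(z)=1$, then $|\Gamma(u,s)|_h\leq C\epsilon\,|u|_h|s|_h$. Moreover, for all $x,y\in M$ and $s\in\C^{n+1}$,
\[ |s|_{h_x}\leq e^{C\epsilon}|s|_{h_y}. \]
\end{proposition}
\begin{proof}
Let $\eta$ be the maximum of $|\Gamma(u,s)|_h$ over $F(z)=1$ and unit vectors $u,s$. Along any curve $x(t)$ in $M$,
\begin{equation}
\label{E:path}
\Big|\frac{d}{dt}\log|s|_{h_{x(t)}}\Big|\leq\eta\,|x'(t)|.
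\end{equation}
By the diameter bound, it suffices to prove $\eta\leq C\epsilon$.

Assume $\eta>0$, and let the maximum be attained at $z_0$ and $u$. Since $\Gamma(z_0,\cdot)=0$, we have $u\perp z_0$. Write $|\cdot|_0$ for the norm of $h$ at $z_0$. Consider the projective line parametrized by $z(\tau)=z_0+\tau u$, $\tau\in\C$, and put
\[ a(\tau)=h^{-1}\partial_\tau h=\Gamma_{z(\tau)}(u,\cdot),\qquad \lambda(\tau)=\frac{|z(\tau)\wedge u|_h}{|z(\tau)|_h^2}. \]
Here $|s\wedge s'|^2=|s|^2|s'|^2-|\langle s,s'\rangle|^2$. The metric induced by $g$ on the line is $\lambda^2|d\tau|^2$, so $\int_\C\lambda^2=\pi$. Up to sign, $\partial_{\bar\tau}a$ is the curvature of $h$ along the line. By Lemma \ref{L:cone}(a) and \eqref{E:pinch}, the operator norms with respect to $h$ satisfy
\begin{equation}
\label{E:a}
|a|\leq\eta\lambda,\qquad |a(0)|=\eta,\qquad |\partial_{\bar\tau}a|\leq C\epsilon\lambda^2.
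\end{equation}

We first show that $\eta\leq C\sqrt\epsilon$. For a constant vector $s\neq0$,
\[ \partial_\tau\partial_{\bar\tau}\log|s|_h^2=\frac{|as\wedge s|_h^2}{|s|_h^4}+\frac{\langle(\partial_{\bar\tau}a)s,s\rangle_h}{|s|_h^2}. \]
The function $\log|s|^2_h$ is smooth on the whole projective line, so the left side has integral zero. Hence
\begin{equation}
\label{E:energy}
\int_\C\frac{|as\wedge s|_h^2}{|s|_h^4}\leq C\epsilon.
\end{equation}

Let $r=1/(8+8\eta)$. We claim that $|\cdot|_h$ and $|\cdot|_0$ agree up to a factor $2$ on the disc $|\tau|\leq r$. Indeed, as long as they do along a radius, we have $\lambda\leq|u|_h/|z(\tau)|_h\leq4$. Then \eqref{E:path} bounds the logarithm of their ratio by $4\eta r<1/2<\log2$, and the claim follows by continuity.

Let $|s|_0=1$ and $b(\tau)=a(\tau)s\wedge s$. On that disc, \eqref{E:a} and \eqref{E:energy} give $\int|b|_0^2\leq C\epsilon$ and $|\partial_{\bar\tau}b|_0\leq C\epsilon$. By the Cauchy--Pompeiu formula, averaged over radii,
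\[ |b(0)|_0\leq\frac1{\pi r^2}\int_{|\tau|\leq r}|b|_0+2r\sup_{|\tau|\leq r}|\partial_{\bar\tau}b|_0\leq\beta,\qquad\text{where }\beta=C\sqrt\epsilon\,(1+\eta). \]

Now take a unit vector $s\perp z_0$, and let $y=a(0)s$. Recall that $a(0)z_0=0$. The last bound, applied to $s$ and to $(s+z_0)/\sqrt2$, gives $|y\wedge s|\leq\beta$ and $|y\wedge(s+z_0)|\leq2\beta$. Therefore
\[ |y|^2\leq|y\wedge s|^2+|y\wedge z_0|^2\leq10\beta^2. \]
This shows that $\eta\leq C\sqrt\epsilon\,(1+\eta)$. For small $\epsilon$ we conclude that $\eta\leq C\sqrt\epsilon$.

It remains to improve $\sqrt\epsilon$ to $\epsilon$. By \eqref{E:path} and the diameter bound, $|\cdot|_h$ and $|\cdot|_0$ now agree up to a factor $2$ on all of $M$. Thus $\lambda\leq C/(1+|\tau|^2)$, and $a(\tau)\to0$ as $\tau\to\infty$. The Cauchy--Pompeiu formula on $\C$ and \eqref{E:a} yield
\[ \eta=|a(0)|_0\leq\frac1\pi\int_\C\frac{|\partial_{\bar\tau}a|_0}{|\tau|}\leq C\epsilon\int_\C\frac1{|\tau|(1+|\tau|^2)^2}\leq C\epsilon. \qedhere \]
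\end{proof}

\subsection{The averaged second variation}

Fix a point $x_0\in M$. Let $\mathcal B$ be a unitary basis of $\End(\C^{n+1})$, for the Hermitian product induced by $h_{x_0}$. For a $k$-plane $T$ define
\[ \mathcal Q(T)=\sum_{B\in\mathcal B}\big(q_T(V_B)+q_T(JV_B)\big). \]
Every stable varifold satisfies $\int\mathcal Q\,d\mu\geq0$.

\begin{proposition}
\label{P:trace}
For every $k$-plane $T$, one has $|\mathcal Q(T)+2D(T)|\leq C\epsilon kn$.
\end{proposition}
\begin{proof}
Let $T\subset T_xM$, with $x=[z]$ and $F(z)=1$. Define $\tilde\Lambda_j$ in the same way as $\Lambda_j$, with $\nabla V_B$ in place of $A_B^0$. By Lemma \ref{L:holomorphic} and \eqref{E:pinch},
\[ \mathcal Q(T)=\sum_{B\in\mathcal B}\Big(2|\tilde\Lambda_1B|^2-|\tilde\Lambda_0B|^2+|\tilde\Lambda_2B|^2-\tfrac12|\tilde\Lambda_3B|^2+O(\epsilon k)|v_B|^2\Big). \]
By Proposition \ref{P:flat}, the Hermitian products on $\End(\C^{n+1})$ induced by $h_{x_0}$ and $h_x$ agree up to a factor $e^{C\epsilon}$. So for any linear map $\Lambda$ we have $\sum_{\mathcal B}|\Lambda B|^2=(1+O(\epsilon))\|\Lambda\|^2$, where the norm is taken with respect to $h_x$. In particular $\sum_{\mathcal B}|v_B|^2\leq Cn$.

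Next, $\tilde\Lambda_0=\Lambda_0$. By Lemma \ref{L:cone}(b), the other differences $\tilde\Lambda_j-\Lambda_j$ depend on $B$ only through $s=Bz$. They are built from the maps $s\mapsto\Gamma(e_i,s)^\perp$, which have operator norm at most $C\epsilon$. Hence
\[ \|\tilde\Lambda_1-\Lambda_1\|^2\leq C\epsilon^2k(n+1),\qquad \|\tilde\Lambda_2-\Lambda_2\|^2\leq C\epsilon^2k^2,\qquad \|\tilde\Lambda_3-\Lambda_3\|^2\leq C\epsilon^2k^2. \]
Since $k\leq2n$ and $\|\Lambda_j\|^2\leq16kn$, it follows that $\|\tilde\Lambda_j\|^2=\|\Lambda_j\|^2+O(\epsilon kn)$. Lemma \ref{L:model} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:robust}, parts (a) and (b)]
By Proposition \ref{P:trace}, a stable $k$-varifold satisfies
\[ \int D\,d\mu\leq C\epsilon kn\int d\mu. \]
If $\mu$ is isotropic, then $D=k$, so $\epsilon\geq1/(Cn)$. If $k$ is odd, then $D\geq1$, so $\epsilon\geq1/(Ckn)$.
\end{proof}

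\begin{proof}[Proof of Theorem \ref{MT:robust}, part (c)]
In this proof, $C_n$ denotes constants that depend on $n$. Consider the exact $2p$-form
\[ \Omega=\sum_{B\in\mathcal B}(\LL_{V_B}^2+\LL_{JV_B}^2)\,\frac{\omega^p}{p!}. \]
On the Grassmannian of oriented $2p$-planes in $T_xM$, put $\mathcal E(T)=\mathcal Q(T)-\Omega(T)$. Let $\Gr^+$ be the submanifold of complex planes with their complex orientation.

First, $\mathcal E$ and $d\mathcal E$ vanish along $\Gr^+$. To see this, let $\phi_t$ be the flow of a holomorphic field. By Wirtinger's inequality, the function
\[ T\mapsto\Jac(t)-(\phi_t^*\omega^p)(T)/p! \]
is non-negative and vanishes on $\Gr^+$, for every $t$. So its differential vanishes there too. By \eqref{E:second} and Lemma \ref{L:holomorphic}, $\mathcal E$ is a sum of second derivatives in $t$ of such functions.

Second, $\|\mathcal E+2D\|_{C^2}\leq C_n\epsilon$. Indeed, by Lemma \ref{L:holomorphic}, $\mathcal E$ is given in a unitary frame by a fixed polynomial expression in $T$, the tensor $R_x$, and the tensor $\sum_{\mathcal B}j_B\otimes\bar j_B$, where $j_B=(V_B,\nabla V_B)_x$. By \eqref{E:pinch}, Lemma \ref{L:cone}(b) and Proposition \ref{P:flat}, these two tensors are within $C_n\epsilon$ of their Fubini--Study values. For the Fubini--Study metric, $\mathcal Q=-2D$. In that case $\Omega$ is also $\U(n+1)$-invariant, hence a multiple of $\omega^p$, and being exact it is zero.

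As $D$ also vanishes to second order along $\Gr^+$, Taylor's theorem gives
\[ |\mathcal E+2D|\leq C_n\epsilon\,\dist(T,\Gr^+)^2. \]

We claim that $\dist(T,\Gr^+)^2\leq C_nD(T)$ whenever $\omega^p(T)\geq0$. It is enough to check this when $D(T)$ is small. Then the spectral projection of $\frac12(P_T-JP_TJ)$ for the eigenvalues near $1$ commutes with $J$, and is within $C_n\sqrt{D(T)}$ of $P_T$. The condition $\omega^p(T)\geq0$ selects the complex orientation on its image, which proves the claim.

So for $\epsilon$ small in terms of $n$, we have $\mathcal E\leq-D$ on all tangent planes of our submanifold $\Sigma$. Stability and Stokes' theorem give
\[ 0\leq\int_\Sigma\mathcal Q=\int_\Sigma\mathcal E\leq-\int_\Sigma D. \]
Thus $D=0$ on $\Sigma$.
\end{proof}

\section{Lagrangian examples}
\label{S:lagrangian}

\subsection{Preliminaries}

Let $L\subset M$ be a closed totally geodesic Lagrangian submanifold. Then $J$ is a parallel isometry from $TL$ to the normal bundle, and the index form is (cf. \cite{Oh90})
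\begin{equation}
\label{E:index}
Q(JX)=\int_L|\nabla X|^2-S(X,X),\qquad S(X,X)=\sum_{i=1}^nR(e_i,JX,JX,e_i).
\end{equation}

\begin{lemma}
\label{L:average}
Let $\bar H$ be the average of $H$ over the unit vectors of $T_xL$. Then
\[ 3\tr S=n(n+2)\bar H-\operatorname{scal}_L. \]
\end{lemma}
\begin{proof}
Averaging the quartic $R(X,JX,JX,X)$ over the unit sphere gives
\[ n(n+2)\bar H=\sum_{i,j}\big(R(e_i,Je_i,Je_j,e_j)+R(e_i,Je_j,Je_i,e_j)+R(e_i,Je_j,Je_j,e_i)\big). \]
The second and third terms each sum to $\tr S$. The first is $\Bis(e_i,e_j)$, which sums to $\operatorname{scal}_L+\tr S$.
\end{proof}

\begin{lemma}
\label{L:spectrum}
On $\RP^n$ with curvature $1$, every vector field satisfies $\int|\nabla X|^2\geq(n-1)\int|X|^2$.
\end{lemma}
\begin{proof}
The Hodge Laplacian on $1$-forms of $S^n$ has eigenvalues $j(j+n-1)$ on exact forms and $(j+1)(j+n-2)$ on coexact forms, for $j\geq1$; see \cite{IT78}. The exact forms with $j=1$ do not descend to $\RP^n$. So the spectrum on $\RP^n$ is bounded below by $2(n-1)$. Now subtract the Ricci curvature $n-1$, using Bochner's formula.
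\end{proof}

For the Fubini--Study metric, $S=(n+3)g$ on $\RP^n$. This exceeds the eigenvalue $n-1$ by only $4$, whatever the value of $n$. We will lower $S$ without changing the metric of $\RP^n$.

\subsection{The construction}

We use a logarithmic cutoff, of the kind that underlies the local flexibility lemma of Gromov and B\"ar--Hanke \cite{BH22}, applied to the K\"ahler potential. Let
\[ \rho([z])=1-\frac{|z\cdot z|^2}{|z|^4},\qquad z\cdot z=\sum_az_a^2. \]
This function vanishes exactly on $\RP^n$, and is invariant under $\OO(n+1)$ and complex conjugation.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $s,\lambda>0$ put
\[ \chi_\lambda=\chi(\lambda\log\rho),\qquad \varphi=\frac{s}{48}\,\rho^2\chi_\lambda,\qquad g_{a\bar b}=g^{FS}_{a\bar b}+\partial_a\partial_{\bar b}\varphi. \]
The function $\varphi$ is smooth, because $\chi_\lambda=1$ near $\RP^n$.

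\begin{lemma}
\label{L:cutoff}
Fix $s$. As $\lambda\to0$, the tensor $g$ is a K\"ahler metric with
\[ 4-s-o(1)\leq H\leq4+o(1). \]
It agrees with $g^{FS}$ at the points of $\RP^n$, and $H(X)=4-s$ for every unit vector $X$ tangent to $\RP^n$.
\end{lemma}
\begin{proof}
Use the chart $z=(1,w)$, with $w=x+iy\in\C^n$. Each $\OO(n+1)$-orbit contains a point $w=iy$ with $|y|\leq1$, so we only need to compute at such points. There $\rho=4|y|^2/(1+|y|^2)^2$. Hence $|y|\to0$ uniformly on the support of $\varphi$ as $\lambda\to0$.

Near the origin,
\[ \rho=\frac{4(1+|x|^2)|y|^2-4(x\cdot y)^2}{(1+|w|^2)^2}=4|y|^2+O(|w|^4). \]
At a point $w=iy\neq0$, and for $1\leq j\leq4$, the derivatives of order $j$ therefore satisfy
\[ D^j\chi_\lambda=O(\lambda|y|^{-j}),\qquad D^j(\rho^2-16|y|^4)=O(|y|^{6-j}). \]
Here the implied constants may depend on $n$ and $s$. Consequently $D^2\varphi$ and $D^3\varphi$ tend to zero with $\lambda$, and
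\[ D^4\varphi=\frac s3\,\chi_\lambda\,D^4|y|^4+o(1). \]

For $X\in\C^n$, polarizing $|y|^4$ gives $\partial_X^2\partial_{\bar X}^2|y|^4=|X|^4+\frac12|X\cdot X|^2$. So by \eqref{E:curv}, for unit $X$,
\[ H(X)=4-s\,\chi_\lambda\,\frac{2+|X\cdot X|^2}{3}+o(1). \]
Since $|X\cdot X|\leq1$, this proves the bounds. At $w=0$ the function $\varphi$ equals $\frac s3|y|^4+O(|w|^6)$. So there $g=g^{FS}$, and the formula for $H$ holds with no error term. Real unit vectors have $X\cdot X=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:lagrangian}]
Since $\delta<1-\frac3{n+2}$, we may choose $s$ with
\[ \frac{12}{n+2}<s<4(1-\delta). \]
By Lemma \ref{L:cutoff}, $g$ is holomorphically $\delta$-pinched for small $\lambda$.

Complex conjugation is an anti-holomorphic isometry of $g$, so its fixed set $\RP^n$ is totally geodesic and Lagrangian. The induced metric still has curvature $1$. By $\OO(n+1)$-invariance, $S$ is a constant multiple of this metric. Lemma \ref{L:average}, with $\bar H=4-s$, gives
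\[ S=\Big(n+3-\frac{(n+2)s}{3}\Big)g. \]
By \eqref{E:index} and Lemma \ref{L:spectrum},
\[ Q(JX)\geq\Big(\frac{(n+2)s}3-4\Big)\int_{\RP^n}|X|^2, \]
and the constant on the right is positive.
\end{proof}

\subsection{Remarks on sharpness}

If $4\delta\leq H\leq4$, then all sectional curvatures lie in $[3\delta-2,4]$, by the inequalities of Berger and Bishop--Goldberg; see \cite{BG63} and \cite[Note 23]{KN69}. For $n\geq8$ one may take $\delta>2/3$ in Theorem \ref{MT:lagrangian}, and the examples then have positive sectional curvature. The same bounds show that the constant cannot be improved with submanifolds of this type.

\begin{proposition}
\label{P:sharp}
Let $n\geq7$, and let $M$ be holomorphically $\delta$-pinched with $\delta>\frac{n-1}{n+2}$. Then any totally geodesic Lagrangian $L\subset M$ that is isometric to $\RP^n$ with constant curvature is unstable.
\end{proposition}
\begin{proof}
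Normalize $K_0=4$, and let $K$ be the curvature of $L$. Since $\delta>2/3$, the sectional curvatures of $M$ lie in $(0,4]$. As $M$ is orientable and of even dimension, Klingenberg's theorem \cite{Kli59} shows that its closed geodesics have length at least $\pi$. Those of $L$ have length $\pi/\sqrt K$, so $K\leq1$.

Choose a basis $X_\al$ of the Killing fields of $L$ with $\sum X_\al\otimes X_\al=g^{-1}$. Each satisfies $\int|\nabla X_\al|^2=(n-1)K\int|X_\al|^2$. By \eqref{E:index} and Lemma \ref{L:average},
\[ \sum_\al Q(JX_\al)=\int_L\big(n(n-1)K-\tr S\big)=\frac n3\int_L\big(4(n-1)K-(n+2)\bar H\big). \]
This is negative, because $\bar H\geq4\delta$.
\end{proof}

\section{Varifold examples}
\label{S:varifold}

Let $M=\CP^n$, and let $\g$ be the finite-dimensional space of real holomorphic vector fields. For any K\"ahler metric, the uniform measure on complex lines is a stable varifold, whose second variation has kernel $\g$. To prove Theorem \ref{MT:varifold}, we tilt this varifold in a direction that makes the second variation positive on $\g$.

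\subsection{Generic K\"ahler metrics}

Let $W$ be the finite-dimensional space of differential operators on functions spanned by $V$ and $VV'$, for $V,V'\in\g$. These operators preserve pluriharmonic functions. So for $\mathcal D\in W$ we may define $\mathcal D\omega=i\partial\bar\partial(\mathcal D\psi)$, where $\omega=i\partial\bar\partial\psi$ locally. For $\mathcal D=VV'$ this is $\LL_V\LL_{V'}\omega$.

\begin{definition}
A K\"ahler metric on $\CP^n$ is \emph{generic} if the map $\mathcal D\mapsto\mathcal D\omega$ is injective on $W$.
\end{definition}

\begin{lemma}
\label{L:generic}
Generic metrics form a $C^\infty$-open and dense set of K\"ahler metrics.
\end{lemma}
\begin{proof}
Openness is clear. Given a non-empty open set of K\"ahler metrics, choose $\omega$ in it for which the rank $r$ of $\mathcal D\mapsto\mathcal D\omega$ is maximal. Let $\mathcal D_1\omega,\ldots,\mathcal D_r\omega$ be a basis of the image, and suppose that $\mathcal D_0\omega=0$ for some $\mathcal D_0\neq0$.

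There are infinitely many functions $\varphi$ with disjoint supports and $\mathcal D_0\varphi\neq0$. Each such $\mathcal D_0\varphi$ is non-constant, hence not pluriharmonic. So we may choose $\varphi$ with $i\partial\bar\partial(\mathcal D_0\varphi)$ outside the span of the $\mathcal D_j\omega$. For small $t\neq0$, the images of $\omega+t\,i\partial\bar\partial\varphi$ under $\mathcal D_0,\ldots,\mathcal D_r$ are then linearly independent. This contradicts the maximality of $r$.
\end{proof}

For a smooth divergence-free symmetric $2$-tensor $\sigma$, define a quadratic form on $\g$ by
\[ b_\sigma(V)=\int_Mg(\sigma,\LL_V\LL_Vg). \]
If $\sigma$ is $J$-invariant, then $b_\sigma=0$. Indeed, $\sigma(J\cdot,\cdot)$ is then a coclosed $2$-form, while $\LL_V\LL_V\omega$ is exact.

\begin{proposition}
\label{P:positive}
If $g$ is generic, then $b_\sigma$ is positive definite for some $\sigma$.
\end{proposition}
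\begin{proof}
The forms $b_\sigma$ make up a linear space. If it misses the open cone of positive definite forms, then it is annihilated by a non-zero positive semi-definite element $\sum_aV_a\otimes V_a$ of $\operatorname{Sym}^2\g$. So the tensor $\sum_a\LL_{V_a}^2g$ is $L^2$-orthogonal to all divergence-free tensors. By the Berger--Ebin decomposition \cite{BE69},
\[ \sum_a\LL_{V_a}^2g=\LL_Yg \]
for some smooth vector field $Y$. The left side is $J$-invariant, and its associated $(1,1)$-form is closed.

We claim that $Y$ is holomorphic. Let $\theta$ be the $(0,1)$-part of the $1$-form dual to $Y$. Since $\LL_Yg$ is $J$-invariant, $\nabla^{0,1}\theta$ is skew-symmetric. The associated $(1,1)$-form is a constant multiple of $\partial\theta-\bar\partial\bar\theta$, and its closedness gives $\partial\bar\partial\theta=0$. Thus the conjugate of $\bar\partial\theta$ is a holomorphic $2$-form on $\CP^n$, and so it vanishes. Hence $\nabla^{0,1}\theta=0$, which proves the claim.

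It follows that $\mathcal D=\sum_aV_a^2-Y$ belongs to $W$ and satisfies $\mathcal D\omega=0$. But $\mathcal D\neq0$, because its principal symbol $\sum_aV_a(x)\otimes V_a(x)$ does not vanish identically. This contradicts genericity.
\end{proof}

\subsection{Tilting the uniform varifold}

Let $d\ell$ be the invariant probability measure on the complex lines $\ell$ of $\C^n$. Write $P_\ell$ for the projection onto $\ell$, and $P_\ell^\perp=I-P_\ell$. We use twice the following fact, where $n\geq2$ is needed:
\begin{equation}
\label{E:anti}
\text{if $\kappa\neq0$ anticommutes with $J$, then }\int|P_\ell^\perp\kappa P_\ell|^2\,d\ell>0.
\end{equation}
Indeed, an additive map that preserves every complex line of $\C^n$ is multiplication by a complex scalar, and so commutes with $J$.

Split a symmetric endomorphism as $\kappa=\kappa^++\kappa^-$, where $\kappa^+$ commutes and $\kappa^-$ anticommutes with $J$. For small $\kappa$, let $\nu_\kappa$ be the measure on real $2$-planes obtained by pushing forward $(1+\tr(\kappa^+P_\ell))\,d\ell$ under $\ell\mapsto(I+\kappa^-)\ell$. Put
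\[ \Phi(\kappa)=\int P_T\,d\nu_\kappa(T). \]

\begin{lemma}
\label{L:stress}
The map $\Phi$ is a $\U(n)$-equivariant diffeomorphism from a neighbourhood of $0$ to a neighbourhood of $I/n$ in the space of symmetric endomorphisms.
\end{lemma}
\begin{proof}
Equivariance and $\Phi(0)=I/n$ are clear. Moreover,
\[ d\Phi_0(\kappa)=\int\big(\tr(\kappa^+P_\ell)P_\ell+P_\ell^\perp\kappa^-P_\ell+P_\ell\kappa^-P_\ell^\perp\big)\,d\ell. \]
Maps that commute with $J$ are orthogonal to maps that anticommute with it. Therefore
\[ \tr(\kappa\,d\Phi_0(\kappa))=\int\big(\tr(\kappa^+P_\ell)^2+2|P_\ell^\perp\kappa^-P_\ell|^2\big)\,d\ell. \]
This is positive for $\kappa\neq0$, by \eqref{E:anti}. The inverse function theorem applies.
\end{proof}

Let $\mu_0$ be the varifold $d\ell\otimes d\!\operatorname{vol}_g$ on $M$, and let $Q_0$ be its second variation. The next computation is the infinitesimal form of Wirtinger's inequality.

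\begin{lemma}
\label{L:uniform}
The varifold $\mu_0$ is stable, $Q_0$ vanishes on $\g$, and there is $c_0>0$ such that $Q_0(V)\geq c_0\|V\|_{H^1}^2$ for all $V$ that are $L^2$-orthogonal to $\g$.
\end{lemma}
\begin{proof}
Let $\phi_t$ be the flow of $V$. For a unit vector $X\in\ell$, put $X_1=d\phi_tX$ and $X_2=d\phi_tJX$. Then
\[ \Jac(t)^2=\omega(X_1,X_2)^2+|X_1|^2\,|P^\perp_{\C X_1}X_2|^2. \]
In a parallel frame, $X_2-JX_1=t[\nabla V,J]X+O(t^2)$. Hence
\[ \Jac(t)=(\phi_t^*\omega)(X,JX)+\tfrac12t^2\,|P_\ell^\perp[\nabla V,J]X|^2+O(t^3). \]
The $\mu_0$-integral of the first term is a constant multiple of $\int\phi_t^*\omega\wedge\omega^{n-1}$, which does not depend on $t$. So $\mu_0$ is stationary, and
\[ Q_0(V)=\int|P_\ell^\perp[\nabla V,J]X|^2\,d\mu_0. \]
By \eqref{E:anti}, this is comparable to $\int_M|[\nabla V,J]|^2$, which is a constant multiple of $\|\bar\partial V^{1,0}\|_{L^2}^2$. The lemma follows from the elliptic estimate for $\bar\partial$.
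\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:varifold}]
By Lemma \ref{L:generic}, it suffices to consider a generic metric $g$. Let $\sigma$ be given by Proposition \ref{P:positive}. For small $t$, Lemma \ref{L:stress} provides a smooth field of endomorphisms $\kappa_t=O(t)$ with
\[ \Phi(\kappa_t)=I/n+t\sigma. \]
Define $\mu_t=\nu_{\kappa_t}\otimes d\!\operatorname{vol}_g$.

This varifold is stationary, because $\int\dv_TV\,d\mu_t=\int_M\tr((I/n+t\sigma)\nabla V)=0$. For $t\neq0$ it is not complex. Otherwise $\sigma$ would be $J$-invariant, and $b_\sigma$ would vanish.

Let $Q_t$ be the second variation of $\mu_t$, and use the same letter for the associated bilinear form. From now on, $C$ and $c_1$ denote positive constants that depend on $g$ and $\sigma$, and all norms are $H^1$-norms. Since $q_T(V)$ is quadratic in $(V,\nabla V)$ and smooth in $T$,
\begin{equation}
\label{E:perturb}
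|Q_t(V,V')-Q_0(V,V')|\leq C|t|\,\|V\|\,\|V'\|.
\end{equation}

On a $2$-plane, the last two terms of \eqref{E:secondLie} add up to $-\frac12|(\LL_Vg)|_T^\circ|^2$, where $\circ$ denotes the trace-free part. Suppose $V\in\g$. Then $\LL_Vg$ is $J$-invariant, so this trace-free part vanishes on complex lines, and it is $O(t)\|V\|$ on the planes of $\mu_t$. Since $b_g=0$, for small $t>0$ we get
\[ Q_t(V)=\tfrac t2\,b_\sigma(V)+O(t^2)\|V\|^2\geq c_1t\,\|V\|^2. \]

Finally, write an arbitrary vector field as $V+V'$, with $V\in\g$ and $V'$ orthogonal to $\g$ in $L^2$. As $Q_0$ is non-negative and $Q_0(V)=0$, we have $Q_0(V,V')=0$. By \eqref{E:perturb} and Lemma \ref{L:uniform},
\[ Q_t(V+V')\geq c_1t\,\|V\|^2-2Ct\,\|V\|\,\|V'\|+(c_0-Ct)\|V'\|^2. \]
For small $t>0$, the right side is positive unless $V=V'=0$.
\end{proof}

\end{document}
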